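# The entropic measure is not quasi-invariant in dimension two or more

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2009 Sturm conjectured that the entropic measure on the Wasserstein space over a compact manifold is quasi-invariant under diffeomorphisms, as it is in dimension one. We disprove this on every closed manifold and every convex body of dimension at least two, at every temperature. We also show that Otto's pre-Dirichlet form is not closable whenever the manifold has one positive sectional curvature or a flat open subset. In the second case we prove that the relaxed form is nevertheless non-zero.

## 1. Introduction

Throughout, $M$ is a closed connected smooth Riemannian manifold or a convex body in $\mathbb R^n$. Its dimension is $n\ge2$, its normalized volume is $m$, and $c=d^2/2$.

Call $(\varphi,\psi)$ a *conjugate pair* if
$$\psi(y)=-\min_x\,[c(x,y)+\varphi(x)],\qquad \varphi(x)=-\min_y\,[c(x,y)+\psi(y)].$$
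Then $G(x,y):=\varphi(x)+\psi(y)+c(x,y)\ge0$. If $G(x,y)=0$, we call $x$ and $y$ *contact points* of each other. Almost every $x$ has a unique contact point $T(x)$, and almost every $y$ has a unique contact point $S(y)$. By the Brenier–McCann theorem [10], every $\nu\in\mathcal P(M)$ equals $S_*m$ for a pair that is unique up to an additive constant. The *conjugate measure* is $\nu^c=T_*m$.

Fix $\beta>0$. The Dirichlet–Ferguson random measure is
$$\nu=\sum_{j\ge1}s_j\delta_{x_j},\qquad s_j=Z_j\prod_{i<j}(1-Z_i),\tag{1}$$
where all variables $x_j\sim m$ and $Z_j\sim\mathrm{Beta}(1,\beta)$ are independent. The **entropic measure** $\mathbb P^\beta$ is the law of $\mu=\nu^c$ [12].

A cylinder function $f(\mu)=F(\int V_1d\mu,\dots,\int V_kd\mu)$, with $F,V_i\in C^1$, has Otto gradient $\nabla f(\mu)=\sum_i\partial_iF\,\nabla V_i$. Put
$$\mathcal E^0(f)=\tfrac12\int\|\nabla f(\mu)\|_{L^2(\mu)}^2\,d\mathbb P^\beta(\mu).$$
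Let $\mathcal E_W$ be the lower semicontinuous relaxation of $\mathcal E^0$ in $L^2(\mathbb P^\beta)$.

### Previous results

In dimension one, von Renesse and Sturm [11] proved that $\mathbb P^\beta$ is quasi-invariant under diffeomorphisms. They deduced integration by parts and closability of $\mathcal E^0$, and so constructed the Wasserstein diffusion.

Sturm [12] defined $\mathbb P^\beta$ in all dimensions. He conjectured [12, §6] that for every $C^2$ diffeomorphism $h$ the law of $h_*\mu$ has a density with respect to $\mathbb P^\beta$. Quasi-invariance and integration by parts are also the main hypotheses of Dello Schiavo's Rademacher theorem [3].

The best result I know in higher dimensions is Sturm's [13]. He bypasses closability by using $\mathcal E_W$, which is the Cheeger energy of $(\mathcal P(M),W_2,\mathbb P^\beta)$ by [8]. Using isometries, he proves $\mathcal E_W\not\equiv0$ on the round sphere and the flat torus.

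The law of $\nu$ itself is not quasi-invariant and has a closable form [4]. Neither fact transfers to $\mathbb P^\beta$, because conjugation does not commute with diffeomorphisms.

### New results

**Theorem 1.** For every $M$ and every $\beta>0$, Sturm's conjecture is false. There are smooth diffeomorphisms $h$ such that the law of $h_*\mu$ is not absolutely continuous with respect to $\mathbb P^\beta$. They can be taken arbitrarily $C^\infty$-close to the identity and supported in any given non-empty open set.

For $x=\exp_yp$ before the cut locus of $y$, let $H_y(p)$ be the Hessian of $c(x,\cdot)$ at $y$. Consider two conditions.

* **(Pos)** For some such $y,p$ and some orthonormal $\xi,\eta\in T_yM$, we have $\frac{d^2}{dt^2}\big|_{t=0}H_y(p+t\xi)(\eta,\eta)<0$. That is, the Ma–Trudinger–Wang tensor is positive somewhere.
* **(Flat)** $M$ has a non-empty flat open subset.

**Theorem 2.** Under (Pos) or (Flat), $\mathcal E^0$ is not closable in $L^2(\mathbb P^\beta)$ for any $\beta>0$. Hence $\mathcal E_W(f)<\mathcal E^0(f)$ for some cylinder function $f$.

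**Theorem 3.** Under (Flat), for every $\beta>0$ there is a smooth $V$ such that $f(\mu)=\int V\,d\mu$ has $\mathcal E_W(f)>0$.

Theorem 3 gives a non-degenerate Wasserstein diffusion on every convex body, and for suitable metrics on every closed manifold. No symmetry is needed.

Since $H_y(t\xi)(\eta,\eta)=1-\frac13\sec(\xi,\eta)t^2+O(t^3)$, one positive sectional curvature implies (Pos); compare [9]. So Theorem 2 covers every metric on a non-aspherical manifold. It also covers every metric on a torus, because non-positively curved tori are flat.

Hyperbolic manifolds of diameter greater than $8$ satisfy (Pos) too. For $p=t\xi+b\eta$ and $r=|p|$ one has $H_y(p)(\eta,\eta)=1+t^2(r\coth r-1)/r^2$. Put $\vartheta=t^2/r^2$. At $r=8$, the second $t$-derivative times $r^2$ equals $14-30\vartheta+16\vartheta^2$ up to an error below $10^{-3}$. This is negative at $\vartheta=15/16$.

I do not decide closability when both (Pos) and (Flat) fail, nor non-degeneracy on a general manifold.

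### Method

Like Dello Schiavo and Sodini [5, §5], we compare a gradient form with its relaxation. They use the Mecke identity to single out an atom of a Dirichlet–Ferguson-type measure, freeze the rest, and do finite-dimensional calculus in its position and mass. For their measure this gives closability, and identifies the gradient form with the Cheeger energy.

We work with formula (1), through the conjugation map. Integrating over one small atom at a time shows that finitely many large atoms impose *exact* finite-dimensional constraints on $\mu$. This gives Theorems 1 and 2. Varying the large masses with all other atoms frozen, in the spirit of [5], gives Theorem 3.

## 2. Large atoms and small atoms

We use the following standard facts [10, 12].

* Conjugate pairs are uniformly Lipschitz. Once normalized at a point, they depend continuously on $\nu$ in the uniform norm, by uniqueness and Arzelà–Ascoli.
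* The functions $c(x,\cdot)$ are uniformly semiconcave. If $x=\exp_yp$ along a minimizing geodesic, then $p$ is a subgradient of $-c(x,\cdot)$ at $y$. If also $G(x,y)=0$, then $p$ is a subgradient of $\psi$ at $y$.

For $\nu$ as in (1), put
$$\ell_j=-c(x_j,\cdot)-\varphi(x_j),\qquad L_j=\max_{i\le j}\ell_i,\qquad r_j=\sum_{i\ge j}s_i .$$
Then $\psi=\sup_j\ell_j$ almost everywhere, hence everywhere.

A **model** is a finite maximum $\psi^\circ=\max_{a\le K}\ell^\circ_a$ with $\ell_a^\circ=-c(x_a^\circ,\cdot)+\text{const}$. We discard repeated terms and terms that attain the maximum only on a null set. Then $\psi^\circ$ belongs to the conjugate pair of a measure $\sum_{a\le K} s_a^\circ\delta_{x_a^\circ}$ with all $s_a^\circ>0$. We normalize all pairs by $\varphi(x_1^\circ)=\varphi^\circ(x_1^\circ)$.

Fix $q_0\in(\frac\beta{\beta+1},1)$. Let $\Omega_\delta$ be the event
$$d(x_a,x_a^\circ)<\delta,\quad |s_a-s_a^\circ|<\delta\quad(a\le K),\qquad r_{K+1+i}\le C_*q_0^i\,r_{K+1}\quad(i\ge0).$$
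The last condition is independent of the others. By Markov's inequality it has positive probability for a large fixed $C_*$. So $\Omega_\delta$ has positive probability, and $r_j\le C\delta q_0^j$ on it for $j>K$. Constants $C$ may depend on the model, but not on $j$ or $\delta$.

For $j>K$ let
$$\nu^{(j)}=\sum_{i<j}s_i\delta_{x_i}+r_j\delta_{x_1}.$$
A superscript $(j)$ refers to this measure. It is measurable with respect to the $\sigma$-field $\mathcal F_{j-1}$ generated by all the masses and by $x_1,\dots,x_{j-1}$. We have $\Omega_\delta\in\mathcal F_{j-1}$, and $x_j$ has conditional law $m$ given $\mathcal F_{j-1}$. On $\Omega_\delta$, the pairs of $\nu$ and of all $\nu^{(j)}$ tend uniformly to the model pair as $\delta\to0$.

**Lemma 4.** There are $C_0$ and $q<1$ such that, with $\varepsilon_j=C_0\delta^{1/(n+1)}q^j$, on $\Omega_\delta$ and for all $j>K$,
$$\|\varphi-\varphi^{(j)}\|_\infty+\|\psi-\psi^{(j)}\|_\infty\le\varepsilon_j,\qquad 0\le\psi-L_{j-1}\le\varepsilon_j .$$

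*Proof.* We first prove a cell estimate of the kind found by Bansil and Kitagawa [2]. Let $u=\varphi^{(j)}-\varphi$. The minimizing properties of $S$ and $S^{(j)}$ give $u\circ S^{(j)}\le u\circ S$ almost everywhere, strictly where $S\ne S^{(j)}$. So $\{u\circ S^{(j)}>t\}\subset\{u\circ S>t\}$. The difference of these sets has measure $\nu(u>t)-\nu^{(j)}(u>t)\le r_j$. For $t=u(x_i)$ it contains $\{S^{(j)}=x_i\ne S\}$. Hence $m(S\ne S^{(j)})\le jr_j$.

The function $w=\psi-\psi^{(j)}$ is uniformly Lipschitz, and $\nabla w=0$ almost everywhere on $\{S=S^{(j)}\}$. Let $\bar w$ be its mean. The Lipschitz bound and the $L^1$ Poincaré inequality give
$$\|w-\bar w\|_\infty^{n+1}\le C\|w-\bar w\|_1\le Cjr_j.$$
Conjugation is a contraction in the uniform norm, so $\|u-\bar w\|_\infty\le\|w-\bar w\|_\infty$. Since $u(x_1^\circ)=0$, this also bounds $|\bar w|$. The first claim follows. The second follows from $\psi^{(j)}=\max_{i<j}\ell_i^{(j)}$. ∎

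Put $\theta=(x_a,\varphi(x_a))_{a\le K}$. It ranges over a small compact coordinate box about its model value $\theta^\circ$.

Let $I\subset\{1,\dots,K\}$ have $n$ elements. Suppose the $\ell^\circ_a$, $a\in I$, agree at a point outside their cut loci and have affinely independent gradients there. Then the $\ell_a$, $a\in I$, agree along a curve $\gamma(\theta,t)$, with $t$ in a compact interval $J$. This curve is smooth in $(\theta,t)$ and uniformly bi-Lipschitz in $t$. Fix $a\in I$ and put
$$f_i(t)=(\ell_i-\ell_a)(\gamma(\theta,t)),\qquad g_j=\max_{i\le j}f_i,\qquad g=\sup_if_i .$$
We call $\gamma$ an **edge** if all other model functions are strictly smaller than $\ell_a^\circ$ on $\gamma(\theta^\circ,J)$.

**Lemma 5.** For an edge, $\mathbb E\big[\,|\{t\in J:g(t)>0\}|\;\big|\;\Omega_\delta\big]\to0$ as $\delta\to0$.

*Proof.* For $y\ne y'$ let $k=c(\cdot,y)-c(\cdot,y')$. We claim that for all $\lambda\in\mathbb R$,
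$$m(|k-\lambda|\le\varepsilon)\le C\varepsilon/d(y,y')^2.\tag{2}$$
On a convex body $k$ is affine and this is clear. On a closed manifold, $|\nabla k|\ge d(y,y')/C$ almost everywhere, because $\exp_x$ is Lipschitz on bounded sets. By semiconcavity, $\Delta k$ is a measure of total variation at most $C$. Testing it against the truncation of $k-\lambda$ to $[-\varepsilon,\varepsilon]$ gives $\int_{|k-\lambda|\le\varepsilon}|\nabla k|^2dm\le C\varepsilon$. This proves (2).

For small $\delta$ we have $g_K=0$. So $\{g>0\}$ is the union over $j>K$ of the sets $J_j=\{g_{j-1}=0<f_j\}$. By Lemma 4, $0<f_j\le\varepsilon_j$ on $J_j$.

Take $t,t'\in J_j$ and put $y=\gamma(\theta^{(j)},t)$, $y'=\gamma(\theta^{(j)},t')$. Since $|\theta-\theta^{(j)}|\le C\varepsilon_j$, we get $|k(x_j)-k(x_a)|\le C\varepsilon_j$. For fixed $t,t'$, both $k$ and $x_a$ are $\mathcal F_{j-1}$-measurable. Therefore (2) gives
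$$\mathbb E\big[|J_j|^2\mid\Omega_\delta\big]\le\iint_{J^2}\min\Big(1,\frac{C\varepsilon_j}{|t-t'|^2}\Big)dt\,dt'\le C\varepsilon_j^{1/2}.$$
Finally, $\sum_j\varepsilon_j^{1/4}\to0$ as $\delta\to0$. ∎

## 3. Constructing models

On a convex body, all base points below are interior points.

**Lemma 6.** Let $\bar x$ be outside the cut locus of $\bar y$, and let $U\ni\bar y$ be open. There are $\kappa>0$ and a finite maximum $\Xi$ of functions $-c(z,\cdot)+\mathrm{const}$ such that
$$\Xi(\bar y)=-\kappa,\qquad c(\bar x,y)+\Xi(y)\ge c(\bar x,\bar y)+\kappa\quad(y\notin U).$$

*Proof.* For $y\ne\bar y$, the function $z\mapsto c(z,y)-c(z,\bar y)$ has a non-zero supergradient at $\bar x$. So it is smaller at some $z$ than at $\bar x$. By compactness, finitely many $z$ serve all $y\notin U$ with a margin $2\kappa$. Take $\Xi=\max_z[c(z,\bar y)-c(z,\cdot)]-\kappa$. ∎

A *simple vertex* of a finite maximum is a point where exactly $n+1$ terms are active, and these are smooth with affinely independent gradients. The convex hull of these gradients is its *simplex*.

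Let $\Psi_0(y)=\max_{a\le k}(v_a\cdot y-b_a)$ on $\mathbb R^n$, with each term active at some simple vertex. Fix $o\in M$ and normal coordinates at $o$. Choose successively:

* a small open ball $U$ about $o$;
* $\Xi$ from Lemma 6, with $\bar x=\bar y=o$;
* a much smaller open ball $X$ about $o$;
* a small $\rho>0$.

The **small model** of $\Psi_0$ is
$$\psi^\circ=\max(\ell_1^\circ,\dots,\ell_k^\circ,\Xi),\qquad \ell_a^\circ=c(\rho v_a,o)-c(\rho v_a,\cdot)-\rho^2b_a .$$

**Lemma 7.** The choices can be made so that $\Xi$ is inactive on $\overline X$ and the following hold.

(i) For some $\kappa_0>0$ and all small $\delta$, on $\Omega_\delta$,
$$G\ge\kappa_0\quad\text{on }\big(X\times(M\setminus U)\big)\cup\big((M\setminus\tfrac12X)\times X\big).\tag{3}$$
The same holds for every $G^{(j)}$.

(ii) Each simple vertex of $\Psi_0$ gives a simple vertex $y^\circ\in\frac12X$ of $\psi^\circ$ with the same active indices. There is $\hat x\in\frac12X$ whose only contact point in the model is $y^\circ$, and $\exp_{y^\circ}^{-1}\hat x$ is interior to the simplex of $y^\circ$.

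*Proof.* As $\rho\to0$, each $\ell_a^\circ$ with $a\le k$ tends uniformly to $-c(o,\cdot)$. Since $\Xi(o)<0$, the term $\Xi$ is inactive on $\overline X$ when $X$ and $\rho$ are small. For $x\in X$ and $y\notin U$,
$$G^\circ(x,y)\ge c(x,y)+\Xi(y)-c(x,o)-\psi^\circ(o)\ge\kappa/2 .$$
A contact point of $y\in\overline X$ has the form $\exp_yp$, with $p$ in the convex hull of the vectors $\exp_y^{-1}(\rho v_a)$. So it lies within $O(\rho)$ of $o$. Compactness and uniform convergence of potentials give (i).

The functions $\rho^{-2}(\ell_a^\circ-\ell_{a'}^\circ)(\rho\,\cdot)$ converge in $C^1_{\rm loc}$ to the differences of the terms of $\Psi_0$. So simple vertices persist. Let $\hat v$ be the barycentre of the slopes active at a vertex of $\Psi_0$, and put $\hat x=\rho\hat v$.

The $n+1$ active functions $c(\hat x,\cdot)+\ell_a^\circ$ agree at $y^\circ$. Their coordinate gradients on $U$ are $\rho\,(v_a-\hat v+O(\operatorname{diam}U))$. For small $U$, zero is therefore interior to the convex hull of the gradients. Moreover, along each ray from $y^\circ$ one of these functions increases strictly throughout $U$. So $y^\circ$ is the unique minimizer of $c(\hat x,\cdot)+\psi^\circ$ on $U$. The bound on $G^\circ$ excludes minimizers outside $U$. ∎

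## 4. Proof of Theorem 1

Take a small model and a simple vertex with active indices $I\cup\{a'\}$. Parametrize the curve $\gamma(\theta,t)$ belonging to $I$ so that $f_{a'}(t)=t$. Take the interval $J$ about $0$ so short that the curve lies in $\frac12X$ and $g_K(t)=\max(t,0)$.

The next result says that, after infinitely many small atoms have acted, $\mu$ still concentrates near a point lying exactly on this curve.

**Proposition 8.** With conditional probability tending to $1$ given $\Omega_\delta$, as $\delta\to0$, there is a negative $e\in J$ such that
$$\liminf_{r\to0}\,|\log r|^{4n}\,\mu\big(B(\gamma(\theta,e),r)\big)>0 .$$

*Proof.* Fix a small $\zeta>0$ and put $\sigma_j=\zeta j^{-2}$ and $d_j=\zeta^2j^{-2}$. Take $\delta$ so small that $\varepsilon_j\le(\zeta/j)^{20}$ for all $j>K$. Constants are independent of $\zeta$. We show that the conditional probability is at least $1-C\zeta$.

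Since $U$ is small, for $y,y'\in U$ the function $k=c(\cdot,y)-c(\cdot,y')$ satisfies
$$|\nabla k|\ge d(y,y')/C,\qquad|D^2k|\le C\,d(y,y')\quad\text{on }U.\tag{4}$$
For any conjugate pair, if $y'$ is a contact point of $x'$, then
$$G(x,y)-G(x',y)\ge k(x)-k(x').\tag{5}$$

**Step 1: positions to avoid.** Let $g^{(j)}(t)=(\psi^{(j)}-\ell_a^{(j)})(\gamma(\theta^{(j)},t))$. By Lemma 4, $|g^{(j)}-g_{j-1}|\le C_1\varepsilon_j$. Let $t_j$ be the largest $t\in J$ with $g^{(j)}(t)\le C_1\varepsilon_j$, or $0$ if there is none. Put $\hat y_j=\gamma(\theta^{(j)},t_j)$ and $u_j=G^{(j)}(\cdot,\hat y_j)$.

Define two $\mathcal F_{j-1}$-measurable subsets of $\frac12X$:
$$B_j=\Big\{x:\ \big|\partial_t\big[c(x,\gamma(\theta^{(j)},t))-c(x_a,\gamma(\theta^{(j)},t))\big]_{t=t_j}\big|\le2\sigma_j\Big\},$$
$$B_j'=\big\{x:\ u_j(x)\le\sqrt{\varepsilon_j}<u_j(x')\text{ for some }x'\text{ with }|x'-x|\le\sigma_j\big\}.$$
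In the coordinates $\exp_{\hat y_j}^{-1}$, the set $B_j$ lies in a slab of width $C\sigma_j$. So $m(B_j)\le C\sigma_j$.

By (3), (4) and (5), each $x'\in X$ with $u_j(x')>\sqrt{\varepsilon_j}$ lies in a closed coordinate ball, of a fixed radius $R$, on which $u_j>\sqrt{\varepsilon_j}$. The set $B'_j$ misses the union of these balls, but is covered once the radii are increased to $R+\sigma_j$. This increase multiplies the volume of the union by at most $(1+\sigma_j/R)^n$: for finitely many centres, scale within each Voronoi cell, and then pass to the limit. Hence $m(B_j')\le C\sigma_j$.

With conditional probability at least $1-C\zeta$, we thus have $x_j\notin B_j\cup B_j'$ for all $j>K$. We assume this from now on. We also assume that the $x_j$ are dense, which holds almost surely.

**Step 2: following the endpoint.** We construct $e_K=0\ge e_{K+1}\ge\cdots$ such that:

(a) $g_j=0$ on $[e_j-d_j,e_j]$;

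(b) $g_j(t)\ge\sigma_j\min(t-e_j,d_j)$ for $t\ge e_j$;

(c) $e_{j-1}-e_j\le\varepsilon_j/\sigma_j$ for $j>K$.

Properties (a) and (b) hold for $j=K$. By (c), all the intervals below lie in $J$.

Suppose the properties hold for $j-1$. Then $0\le t_j-e_{j-1}\le C\varepsilon_j/\sigma_j$. On $W=[e_{j-1}-d_{j-1},e_{j-1}]$, Lemma 4 gives $f_j\le\varepsilon_j$. If $f_j\le0$ on $W$, take $e_j=e_{j-1}$.

Otherwise $G(x_j,\gamma(\theta,t))\le\varepsilon_j$ for some $t\in W$, so $x_j\in\frac12X$ by (3). Since $x_j\notin B_j$,
$$|f_j'|\ge2\sigma_j-C(d_{j-1}+\varepsilon_j/\sigma_j)\ge\sigma_j\quad\text{on }[e_{j-1}-d_{j-1},\,e_{j-1}+d_{j-1}].$$
Note also that $\varepsilon_j/\sigma_j\le d_{j-1}-d_j$. There are two cases.

* If $f_j'<0$, then within $W$ the function $f_j$ is positive only within distance $\varepsilon_j/\sigma_j$ of the left end. Again $e_j=e_{j-1}$ works.
* If $f_j'>0$, let $e_j$ be the zero of $f_j$ in $W$. Then (a) and (c) hold. Property (b) follows from $g_j\ge f_j$ up to $e_{j-1}+d_{j-1}$, and from the previous (b) beyond that point.

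In the second case we say that $j$ *cuts*. Then $e_j<e_{j-1}$, $f_j(e_j)=0$ and $f_j'(e_j)\ge\sigma_j$.

**Step 3: a local estimate.** Let $y=\gamma(\theta,e_j)$. Let $i\le j$ be the last cutting index, or $i=a'$ if there is none. The functions with indices in $I\cup\{i\}$ all equal $L_j(y)$ at $y$. Let $P$ be the simplex of their gradients there.

Suppose that $x=\exp_yp\in X$ with $B(p,\omega)\subset P$, and that $y'$ is a contact point of $x$. Taylor's formula and Lemma 4 give
$$0\ge[c(x,y')+\psi(y')]-[c(x,y)+\psi(y)]\ge\omega\,d(y,y')-C_2\,d(y,y')^2-\varepsilon_{j+1}.$$
Therefore
$$d(y,y')\le\omega/(2C_2)\quad\Longrightarrow\quad d(y,y')\le2\varepsilon_{j+1}/\omega.\tag{6}$$

Suppose no index ever cuts. By Lemma 7(ii), for small $\delta$ we can apply (6), with a fixed $\omega$, to all $x$ in a fixed ball about $\hat x$. Letting $j\to\infty$ shows that $\gamma(\theta,0)$ is the only contact point of these $x$. But the ball contains an atom of $\nu$, whose contact set has positive measure. So some index cuts, and $e=\lim e_j$ is negative.

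**Step 4: the mass bound.** Let $j$ be so large that the index $i$ of Step 3 cuts. Then $G(x_i,y)\le\varepsilon_i$ and $d(y,\hat y_i)\le C\varepsilon_i/\sigma_i$. Hence $u_i(x_i)\le\sqrt{\varepsilon_i}$. Since $x_i\notin B_i'$, we have $u_i\le\sqrt{\varepsilon_i}$ on the coordinate ball $B(x_i,\sigma_i)$. So $0\le G(\cdot,y)\le2\sqrt{\varepsilon_i}$ there. By (4) and (5), every contact point $y'$ of a point of $B(x_i,\sigma_i/2)$ satisfies
$$d(y,y')\le C\sqrt{\varepsilon_i}/\sigma_i.\tag{7}$$

The simplex $P$ has bounded diameter, a uniformly non-degenerate base, and height at least $\sigma_i/C$. Shrink it towards its apex $\exp_y^{-1}x_i$ by a factor $\sigma_i/C$. This gives a ball in $P$ of radius $2\omega$, with $\omega=\sigma_i^2/C$, whose image under $\exp_y$ lies in $B(x_i,\sigma_i/2)$.

By (7), implication (6) applies to all $p$ in the concentric ball of radius $\omega$. Since $\mu=T_*m$ and $\sigma_i\ge\sigma_j$,
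$$\mu\big(B(\gamma(\theta,e_j),\,C\varepsilon_{j+1}\sigma_j^{-2})\big)\ge\sigma_j^{2n}/C .$$
Both this radius and $e_j-e$ decay exponentially in $j$. The proposition follows. ∎

*Proof of Theorem 1.* Start with a maximum of $n+1$ linear functions that has one simple vertex. Add an affine function whose slope is interior to the simplex of a vertex and whose value there is slightly above the maximum. This replaces that vertex by $n+1$ simple vertices. After three such steps we have a function $\Psi_0$ with $n+4$ terms and $3n+1$ simple vertices. Take its small model, with $U$ inside the given open set.

Each vertex gives $n+1$ curves, so there are $N=(n+1)(3n+1)$ curves $\gamma_1,\dots,\gamma_N$. They depend on only $(n+1)(n+4)$ coordinates of $\theta$. The set
$$\Sigma=\{(\gamma_1(\theta,t_1),\dots,\gamma_N(\theta,t_N))\}\subset X^N,$$
where $\theta$ and the $t_l$ range over their boxes, is therefore a Lipschitz image of a box of dimension $(n+1)(n+4)+N$. This dimension is at most $nN-1$, because $(n-1)(3n+1)>n+4$.

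Define the *heavy points* of $\mu$ by
$$\mathrm{Hv}(\mu)=\bigcup_{k\ge1}\mathrm{Hv}_k(\mu),\qquad \mathrm{Hv}_k(\mu)=\{y:\ \mu(\overline B(y,r))\ge r^{1/(2N)}/k\ \text{ for all }r\le1\}.$$
For a diffeomorphism $h$ we have $\mathrm{Hv}(h_*\mu)=h(\mathrm{Hv}(\mu))$. A packing argument covers $\mathrm{Hv}_k(\mu)^N$ by $O(r^{-1/2})$ balls of radius $r$, while $\Sigma$ is covered by $O(r^{1-nN})$ such balls. Hence, in coordinates, for **every** $\mu$,
$$(\mathrm{Hv}(\mu)\cap U)^N-\Sigma\quad\text{is Lebesgue-null in }\mathbb R^{nN}.\tag{8}$$

By Proposition 8, with positive probability each of the $N$ curves carries a heavy point with negative parameter. These points are distinct, since different sets of $n$ indices attain the maximum $L_K$ at them. By a countable covering, there are disjoint closed balls $W_1,\dots,W_N\subset X$ such that the $\sigma$-compact set
$$\mathcal H=\{\mu:\ \mathrm{Hv}(\mu)^N\cap\Sigma\cap(W_1\times\dots\times W_N)\ne\emptyset\}$$
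has $\mathbb P^\beta(\mathcal H)>0$.

For small $v=(v_1,\dots,v_N)\in\mathbb R^{nN}$, let $h_v$ be a diffeomorphism supported in $U$ that translates each $W_l$ by $v_l$. Choose it smoothly in $v$, with $h_0=\mathrm{id}$.

If $\mu\in(h_v)_*\mathcal H$, then $v$ belongs to the null set (8). By Fubini's theorem, $\mathbb P^\beta((h_v)_*\mathcal H)=0$ for almost every small $v$. But the law of $(h_v)_*\mu$ gives this set the mass $\mathbb P^\beta(\mathcal H)>0$. ∎

## 5. Proof of Theorem 2 under (Pos)

We use a theorem of Di Marino, Lučić and Pasqualetto [7, §3], which rests on work of Alberti–Marchese and De Philippis–Rindler [6]:

> Let $\sigma$ be a Radon measure on $\mathbb R^d$. Suppose that $u_k\in C_c^\infty$, $u_k\to0$ and $Du_k\to w$ in $L^2(\sigma)$ always imply $w=0$. Then $\sigma$ is absolutely continuous.

**Lemma 9.** Let $\mathbf P$ be any Borel probability measure on $\mathcal P(M)$ for which Otto's form is closable. Then each moment measure $\int\mu^{\otimes N}d\mathbf P(\mu)$ is absolutely continuous on the set of $N$-tuples of distinct interior points.

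*Proof.* Let $\sigma$ be its restriction to a product $U_1\times\dots\times U_N$ of disjoint coordinate balls. Let $u_k$ and $w=(w_1,\dots,w_N)$ be as in the quoted theorem. For $\chi\in C_c^\infty(\prod U_i)$ put $F_k(\mu)=\int\chi u_k\,d\mu^{\otimes N}$.

Sums of tensor products are dense in $C^1(M^N)$. So $F_k$, together with its gradient, is a uniform limit of cylinder functions. The gradient is
$$\nabla F_k(\mu)(y)=\sum_i\int\nabla_i(\chi u_k)\big|_{y_i=y}\,d\mu^{\otimes(N-1)}.$$
By Jensen's inequality, $F_k\to0$ in $L^2(\mathbf P)$. Likewise, the gradients converge in $L^2(\mu(dy)\mathbf P(d\mu))$ to the same expression with $\chi w_i^\sharp$ in place of $\nabla_i(\chi u_k)$. By closability this limit vanishes.

Pairing the limit with a smooth vector field $b$ supported in $U_i$ gives $\int\chi\,w_i(b(y_i))\,d\sigma=0$. Since $\chi$, $b$ and $i$ are arbitrary, $w=0$. ∎

We now show that, with positive probability, $\mu$ has a non-atomic part on a curve from a finite-dimensional family.

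Take $y^\circ,p,\xi,\eta$ from (Pos), and write $H(\cdot)=H_{y^\circ}(\cdot)(\eta,\eta)$. For small $s>0$, the points $p_{1,2}=p\pm s\xi$ satisfy $H(p)>\frac12(H(p_1)+H(p_2))$. Complete them to affinely independent points $p_1,\dots,p_n$ in $p+\eta^\perp$, close to $p$. By continuity there are weights $\lambda_a>0$ with sum $1$ such that $p_0=\sum\lambda_ap_a$ satisfies
$$H(p_0)>\sum_a\lambda_aH(p_a).\tag{9}$$
Put $\bar x=\exp_{y^\circ}p_0$, $x_a^\circ=\exp_{y^\circ}p_a$ and $\ell_a^\circ=c(x_a^\circ,y^\circ)-c(x_a^\circ,\cdot)$.

For perturbed functions $\ell_a$, use coordinates $(t,w)$ near $y^\circ$. Here $w_a=\ell_a-\ell_n$ for $a<n$, and $t$ is a fixed function with $t(y^\circ)=0$ and $\nabla t(y^\circ)=\eta$. Let $\gamma(\theta,t)$ be the point with coordinates $(t,0)$. Put $R=c(x,\cdot)+\sum\lambda_a\ell_a$. For some $c_0>0$,
$$c(x,\cdot)+\max_{a\le n}\ell_a\ge R+c_0|w| .$$

At $(\bar x,\theta^\circ,y^\circ)$ we have $\nabla R=0$, and $\partial_t^2R>0$ by (9). So $|\partial_wR|\le c_0/2$ and $\partial_t^2R>0$ on a small coordinate box, for $(x,\theta)$ near $(\bar x,\theta^\circ)$. Let $t(x,\theta)$ be the critical point of $R(\cdot,0)$. It follows that $\gamma(\theta,t(x,\theta))$ minimizes $c(x,\cdot)+\max_{a\le n}\ell_a$ on a fixed neighbourhood $U$ of $y^\circ$.

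The mixed Hessian of $c$ is invertible at $(\bar x,y^\circ)$, so $\nabla_xt\ne0$. For a small ball $X_0$ about $\bar x$, the image of $m|_{X_0}$ under $t(\cdot,\theta)$ therefore has a density bounded uniformly in $\theta$.

Take $\Xi$ from Lemma 6 for $\bar x,y^\circ,U$, and use the model $\max(\ell_1^\circ,\dots,\ell_n^\circ,\Xi)$. On a short interval $J$ about $0$, the curve $\gamma$ is an edge. Shrink $X_0$ and $\delta$ so that, for $x\in X_0$, we have $t(x,\theta)\in J$ and
$$c(x,\cdot)+\psi>c(\bar x,y^\circ)+\kappa/2\quad\text{off }U,$$
while $c(x,\cdot)+\ell_1$ is below this level at $\gamma(\theta,t(x,\theta))$.

If $g(t(x,\theta))=0$, this point then minimizes $c(x,\cdot)+\psi$ on all of $M$. So $T(x)=\gamma(\theta,t(x,\theta))$ for almost every such $x$. These $x$ have measure at least $m(X_0)-C|\{g>0\}|$, which is positive with positive probability by Lemma 5. On that event $\mu$ dominates a non-zero non-atomic measure on $\gamma(\theta,J)$.

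Hence $\int\mu^{\otimes N}d\mathbb P^\beta$ charges the tuples of distinct points in $\{(\gamma(\theta,t_1),\dots,\gamma(\theta,t_N))\}$. This set is a smooth image of a box of dimension $K(n+1)+N$, so it is null for $N>K(n+1)$. By Lemma 9, $\mathcal E^0$ is not closable. ∎

## 6. The flat case

### 6.1 Exact barycentres

Let $\Delta=\operatorname{conv}(v_0,\dots,v_n)$ contain $z=0$ in its interior. Let the facet $F_i$ opposite $v_i$ lie in $\{x\cdot n_i=1\}$, where $n_0$ is the first coordinate vector. Choose $v'$ with $v'\cdot n_0=2$. For small $\alpha>0$,
$$\Psi_0(y)=\max(v_0\cdot y,\dots,v_n\cdot y,\ \alpha,\ v'\cdot y-1)$$
has simple vertices $\alpha n_0,\dots,\alpha n_n$ and $n_0$. Their simplices are $D_i=\operatorname{conv}(z,F_i)$ for $i\le n$, and $D_{n+1}=\operatorname{conv}(v',F_0)$.

Take the small model of $\Psi_0$ with $U$ a Euclidean ball. Let $y_0^\circ,\dots,y_{n+1}^\circ$ be these vertices scaled by $\rho$. From now on $v_a,z,\Delta,F_i,D_i$ denote the corresponding random atoms and simplices on $\Omega_\delta$.

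Put $\Phi=\varphi+|\cdot|^2/2$ and $\Psi=\psi+|\cdot|^2/2$, so that $G(x,y)=\Phi(x)+\Psi(y)-x\cdot y$ on $U\times U$. By (3), $\Phi$ and $\Psi$ are convex on $X$, with $T=\nabla\Phi$ and $S=\nabla\Psi$ almost everywhere there.

Let $A_i$ be the affine function that agrees with $\Phi$ at the vertices of $D_i$, and put $y_i=\nabla A_i$. Then $y_i\to y_i^\circ$ as $\delta\to0$. For a facet $F$ of $D_i$, let $d_F$ be the signed distance to its hyperplane, negative in the interior of $D_i$.

There is $t_0>0$ such that each ray $y_i+s\nabla d_F$ is an edge on every compact subinterval of $(0,2t_0]$. If $g(s)=0$, this point is in contact with all vertices of $F$, which gives $\Phi\ge A_i+s\,d_F$ on $X$.

Fix $0<\varepsilon\le t_0/2$. Apply Lemma 5 on $[\varepsilon/2,\varepsilon]$ and on $[t_0,2t_0]$, and take convex combinations of the resulting inequalities. For small $\delta$, this shows that the following event $E\subset\Omega_\delta$ has positive probability:
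$$\Phi\ge A_i+s\,d_F\ \text{ on }X,\quad\text{for all }i,\text{ all facets }F\text{ of }D_i,\text{ and all }s\in[\varepsilon,t_0].\tag{10}$$

On $E$, convexity and (10) give
$$A_i-\varepsilon\operatorname{dist}(\cdot,\partial D_i)\le\Phi\le A_i\ \text{ on }D_i,\qquad \Phi\ge A_i+2b\operatorname{dist}(\cdot,D_i)\ \text{ on }X\setminus D_i,\tag{11}$$
where $b>0$ is independent of $\varepsilon$ and $\delta$. Decrease $b$ so that the balls $N_i=B(y_i^\circ,b)$ are disjoint and lie in $\frac12X$. Then fix $\varepsilon\le b/8$, and take $\delta$ so small that $|y_i-y_i^\circ|<b/8$.

The first part of (11) shows that $\Phi=A_i$ on $\partial D_i$. With convexity, it also gives $|\nabla\Phi-y_i|\le\varepsilon$ on $D_i$. Conversely, a contact point of $y\in N_i$ lies in $X$ by (3), and minimizes $\Phi(x)-x\cdot y$ there. By (11) it lies in $D_i$, since otherwise its projection onto $D_i$ would give a smaller value.

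Thus $\mu|_{N_i}=(\nabla\Phi)_*(m|_{D_i})$, and this measure is carried by $B(y_i^\circ,b/4)$. The divergence theorem gives
$$\mu(N_i)=m(D_i),\qquad\int_{N_i}y\,d\mu=m(D_i)\,y_i.\tag{12}$$

### 6.2 Proof of Theorem 2 under (Flat)

On $E$, the function $\Phi$ agrees on $\partial\Delta$ with its affine interpolant $A_\Delta$ at $v_0,\dots,v_n$. Hence $y_\Delta=\nabla A_\Delta$ satisfies $m(\Delta)y_\Delta=\sum_{i\le n}m(D_i)y_i$. The functions $A_\Delta,A_0,A_{n+1}$ agree on $F_0$. So $y_\Delta,y_0,y_{n+1}$ are **collinear**.

Choose $\chi_i\in C_c^\infty(N_i)$ equal to $1$ on $B(y_i^\circ,b/2)$. Put $a_i(\mu)=\int\chi_i\,d\mu$ and $p_i(\mu)=\int y\chi_i\,d\mu$. Write $u\wedge v=u^1v^2-u^2v^1$, and define the cylinder function
$$f=(a_0p_{n+1}-a_{n+1}p_0)\wedge\sum_{i=1}^n(a_0p_i-a_ip_0).$$
On $E$, (12) gives
$$f(\mu)=a_0^2a_{n+1}m(\Delta)\,(y_{n+1}-y_0)\wedge(y_\Delta-y_0)=0 .$$
On $B(y_1^\circ,b/4)$, which has positive $\mu$-measure, the second component of $\nabla f(\mu)$ is $a_0^2a_{n+1}(y_{n+1}-y_0)^1\ne0$.

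Take $\tau\in C_c^\infty(\mathbb R)$ with $\tau'(0)=1$, and put $F_k=\tau(kf)/k$. Then $F_k\to0$ uniformly. By dominated convergence, $\nabla F_k\to\mathbf 1_{\{f=0\}}\nabla f$ in $L^2(\mu(dy)\mathbb P^\beta(d\mu))$, and this limit is non-zero. So $\mathcal E^0$ is not closable. ∎

### 6.3 Proof of Theorem 3

Work on $E$. Let $\Lambda$ be the tent function that equals $1$ at $z$, vanishes outside the interior of $\Delta$, and is affine on $D_0,\dots,D_n$. Put $w_i=-\nabla\Lambda|_{D_i}$.

Fix a deterministic $t_1\in(0,\kappa_0)$ with $t_1|w_i|\le\min(b/8,t_0/2)$ for all $i$. For $0\le t\le t_1$ put $\varphi_t=\varphi-t\Lambda$ and $\Phi_t=\Phi-t\Lambda$. Let $\psi_t(y)=-\min_x[c(x,y)+\varphi_t(x)]$.

**Step 1: $\Phi_t$ is convex on $X$.** It is locally convex off $\partial\Delta$. On $\Delta$ we have $d_{F_i}\le0$ and $\Lambda\le-|w_i|d_{F_i}$. So (10) gives
$$\Phi_t\ge A_i+(\varepsilon+t|w_i|)d_{F_i}\ge A_i+t_0d_{F_i}.$$
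The bound $\Phi_t\ge A_i+t_0d_{F_i}$ also holds off $\Delta$, by (10), and it is an equality on $F_i$. Thus the continuous function $\Phi_t$ has a local affine support at every point, and is convex.

**Step 2: contact sets.** Let $Y\subset X$ be the compact convex hull of the balls $\overline B(y_i^\circ,b/2)$. It contains $\partial\Phi_t(\operatorname{int}\Delta)$.

For $y\notin Y$, no minimizer of $c(\cdot,y)+\varphi_t$ lies in $\operatorname{int}\Delta$. If $y\in U$, this is because $y$ would be a subgradient there. If $y\notin U$, then (3) and $t<\kappa_0$ exclude all of $X$. So off $Y$ we have $\psi_t=\psi$, with the same minimizers.

For $y\in X$, the minimizers lie in $X$ by (3). They are therefore the points $x\in X$ with $y\in\partial\Phi_t(x)$.

Consequently the contact set of each $x\notin\Delta$ is unchanged. The contact set of $x\in\operatorname{int}D_i$, for $i\le n$, is translated by $tw_i$. A dense set of $x$ have contact points, so $(\varphi_t,\psi_t)$ is a conjugate pair. Call its measures $\nu_t$ and $\mu_t=\nu_t^c$. Then
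$$\mu_t=(T-t\nabla\Lambda)_*m.\tag{13}$$

**Step 3: only $n+2$ masses change.** The function $\Phi_t$ is affine on every proper face of $D_0,\dots,D_n$. If such a face has positive dimension, the contact points of its relative interior lie in one hyperplane. Together with Step 2, this shows that $\nu_t-\nu$ is carried by $\{z,v_0,\dots,v_n\}$.

This signed measure has total mass zero. Its first moment is $\int_X\nabla(\psi_t-\psi)\,dm=0$, since $\psi_t-\psi$ is supported in $Y$. Let $\lambda_a$ be the barycentric coordinates of $z$ in $\Delta$. Then
$$\nu_t=\nu+s(t)\Big(\delta_z-\sum_a\lambda_a\delta_{v_a}\Big)$$
for some function $s(t)$ with $s(0)=0$.

The contact set of $z$ is $\partial\Phi(z)+t\operatorname{conv}(w_0,\dots,w_n)$. So $s(t)$ is a polynomial. The Brunn–Minkowski inequality gives $s'(t)\ge c_1>0$ uniformly on $E$, because the mass of $z$ and the volume of $\operatorname{conv}(w_0,\dots,w_n)$ are bounded below.

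Reparametrize $\mu_t$ as $\mu^s$ for $0\le s\le s_*$, where $s_*>0$ is small and deterministic. By (13), every cylinder function $u$ satisfies
$$\Big|\frac d{ds}u(\mu^s)\Big|\le C\|\nabla u(\mu^s)\|_{L^2(\mu^s)}.$$

**Step 4: integration over the masses.** In (1), the vector $(s_1,\dots,s_K)$ has density
$$\beta^Kr_{K+1}^{\beta-1}/(r_1\cdots r_K).$$
It is independent of the positions and of the normalized remaining masses. Our move translates it by a vector that depends only on $s$ and the positions, and whose entries sum to zero. So $r_{K+1}$ and all other atoms are unchanged, while $r_1,\dots,r_K$ stay bounded below.

The law of $\mu^s$ on $E$ is therefore at most $C\,\mathbb P^\beta$, uniformly in $s\le s_*$. In the terminology of [1], these curves form a test plan. Hence
$$\mathbb E\big[\mathbf 1_E\,|u(\mu^{s_*})-u(\mu^0)|\big]\le C\,\mathcal E^0(u)^{1/2}.$$
The left side is continuous in $u\in L^2(\mathbb P^\beta)$. So the inequality also holds with $\mathcal E_W$ in place of $\mathcal E^0$.

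Take $f(\mu)=\int y^1\chi_0\,d\mu$. By (13), $f(\mu_t)-f(\mu)=t\,m(D_0)\,w_0^1$, which is positive for $t>0$. Therefore $\mathcal E_W(f)>0$. ∎
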